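\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\opK}{\mathsf K}
\newcommand{\opR}{\mathsf R}
\newcommand{\opT}{\mathsf T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Po}{Poisson}
\DeclareMathOperator{\diam}{diam}

\title{Exact crossing asymptotics and the planarity window\\ of random geometric graphs with long edges}
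\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random geometric graphs on a Poisson process in a convex body, with edges determined by independent vertex and edge marks. D\"oring and Nagy found the order of the expected number of crossings in a planar projection, and its asymptotic value when short edges dominate. We give an exact formula for all such models. It shows that their short-edge condition is necessary, identifies the true order of the error, and yields the constant when long edges dominate. For soft random geometric graphs with arbitrary edge marks, we also determine the order of the variance and all limit laws with bounded mean. Finally, for Pareto edge marks with exponent $\alpha\le\frac45d$, we show that planarity has a sharp threshold, which answers a question of D\"oring and Nagy. The threshold is given by an operator norm, and at intensity $t$ its window has width of order $t^{-1/3}$.
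\end{abstract}

\tableofcontents

\section{Introduction}

A graph with vertices in $\R^d$ can be drawn by projecting it onto a plane. Some crossings in this drawing are caused by the projection, while others may be unavoidable because the graph is not planar. We examine both the number of crossings and planarity for random graphs that may have long edges.

For the Gilbert graph, Chimani, D\"oring and Reitzner \cite{CDR} found the asymptotic mean and variance of the number of crossings. D\"oring and de~Jonge \cite{DdJ} bounded the error in the mean and proved Poisson and normal limit theorems. Normal approximation was extended to models with random radii and localised interactions in \cite{DGHL}.

D\"oring and Nagy \cite{DN} considered the following general model $\G_t$. The vertices form a Poisson process of intensity $t$ in a convex body $W\subset\R^d$ of unit volume, $d\ge2$. Two vertices $y,z$ are joined if $\|y-z\|\le\varphi(R_y,R_z,W_{y,z})$, where the $R_y$ are i.i.d.\ vertex marks and the $W_{y,z}$ are i.i.d.\ edge marks. Let $g(s)$, which may depend on $t$, be the probability of an edge at distance $s$. Let $X_t(L)$ be the number of crossings after orthogonal projection onto a plane $L$. With $D=\diam W$, put
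\[
m_k=\int_0^Dg(s)s^k\dd s,\qquad w(p)=\lambda_{d-2}\big(W\cap(p+L^\perp)\big),\qquad I_W(L)=\int_Lw(p)^2\dd p.
\]
We assume $m_d>0$, write $\kappa_j$ for the volume of the $j$-dimensional unit ball, and set
\[
M_t=\frac\pi4\,\kappa_{d-1}^2\,I_W(L)\,t^4m_d^2,\qquad \ell_t=\frac{m_{d+1}}{m_d}.
\]
The main theorem of \cite{DN} (Theorem~A there) bounds $\EE X_t(L)$ from both sides up to constants. It also gives $\EE X_t(L)\sim M_t$, with an upper bound on the error, provided that the integral $m_d$ is asymptotically carried by an interval $[0,R_t]$ with $R_t\to0$. Exact asymptotics without this condition are left open in \cite[Remark~6.2]{DN}. Our first result needs no such condition.

\begin{maintheorem}[Expected number of crossings]\label{thm:A}
For every model with vertex and edge marks, the following hold.
\begin{enumerate}[label=\roman*)]
\item With the explicit function $\Psi$ in \eqref{eq:Psi}, which depends only on $W$ and $L$,
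\[
\EE X_t(L)=\frac{t^4}8\int_0^D\!\!\int_0^Dg(s_1)g(s_2)\,(s_1s_2)^d\,\Psi(s_1,s_2)\dd s_1\dd s_2 .
\]
\item There are $c,C>0$ depending only on $W$ such that, for all $t>0$,
\[
\EE X_t(L)\ge cM_t\qquad\text{and}\qquad c\,\ell_t\le1-\frac{\EE X_t(L)}{M_t}\le C\ell_t .
\]
In particular, $\EE X_t(L)\sim M_t$ if and only if $\ell_t\to0$.
\item Let $d\ge3$, and suppose that $w$ vanishes on the boundary of the projection $W|_L$, as it does for strictly convex $W$. If $m_{d+2}/m_{d+1}\to0$, then
\[
\EE X_t(L)=M_t\Big(1-\frac{J_W(L)}{\pi\kappa_{d-1}I_W(L)}\,\ell_t+o(\ell_t)\Big),
\]
where $J_W(L)$ is the boundary integral \eqref{eq:J}.
\end{enumerate}
\end{maintheorem}

For the soft random geometric graph (SRGG), which has edge marks only, we go beyond the mean. For arbitrary $g$, Theorem~\ref{thm:var} gives the order of the variance, and shows that $X_t(L)/\EE X_t(L)\to1$ in probability whenever the mean diverges. Theorem~\ref{thm:law} identifies every limit law with bounded mean. This includes the heavy-tailed regime in which \cite{DN} anticipated non-Poisson behaviour.

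We turn to planarity. The Erd\H os--R\'enyi graph $G(n,p)$ loses planarity in the window $np=1+\mathcal O(n^{-1/3})$; see \L uczak, Pittel and Wierman \cite{LPW} and Noy, Ravelomanana and Ru\'e \cite{NRR}. For the Pareto SRGG, where $g(s)=\min\{1,r_t^\alpha s^{-\alpha}\}$ with $r_t\to0$, it is shown in \cite[Theorem~4.6]{DN} that copies of $K_5$ decide planarity if $\alpha>\frac45d$. For $\alpha<\frac45d$, that theorem places the transition of $tr_t^\alpha$ between two unspecified constants. For $\alpha=\frac45d$, it leaves the limiting probability undetermined when $tr_t^\alpha$ tends to a small positive constant. Whether the transition is sharp is left open in \cite[Remark~4.7]{DN}.

Let $\rho_t$ be the norm of the integral operator on $L^2(W)$ with kernel $t\,g(\|x-y\|)$, and let $\opT$ be the operator with kernel $\|x-y\|^{-\alpha}$.

\begin{maintheorem}[Planarity window]\label{thm:B}
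Let $\G_t$ be the Pareto SRGG with $0<\alpha\le\frac45d$, and put $\omega_t=t^{1/3}(\rho_t-1)$.
\begin{enumerate}[label=\roman*)]
\item If $\omega_t\to-\infty$, then, with $\gamma_\alpha$ given by \eqref{eq:gamma},
\[
\PP(\G_t\text{ planar})=o(1)+\begin{cases}1,&\text{if }\alpha<\frac45d,\\ \exp\big(-\gamma_\alpha(tr_t^\alpha)^5\big),&\text{if }\alpha=\frac45d.\end{cases}
\]
\item If $\omega_t\to\infty$, then $\PP(\G_t\text{ planar})\to0$.
\item Let $\alpha<\frac45d$. Then $\PP(\G_t\text{ planar})\to1$ only if $\omega_t\to-\infty$. There is a constant $\omega^*>0$ such that this probability stays bounded away from $0$ and $1$ whenever $\omega_t$ has a finite limit below $-\omega^*$.
\end{enumerate}
Moreover, $\rho_t\sim tr_t^\alpha\|\opT\|$. Thus the transition takes place at $tr_t^\alpha=1/\|\opT\|$.
\end{maintheorem}

The operator norm is the parameter that governs the giant component of inhomogeneous random graphs, by the work of Bollob\'as, Janson and Riordan \cite{BJR}. Critical components have been studied by Chatterjee, Maniyar and Sen \cite{CMS} for long-range percolation on the discrete torus and the hierarchical lattice, and by Hu and Sun \cite{HS} for inhomogeneous random graphs. Our proof does not rely on these results. It combines a reduction from \cite{DN} with bounds on iterated kernels, a branching process comparison, and sprinkling.

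Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:soft} treats the SRGG and contains the proof of Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:general}, which is independent of Section~\ref{sec:soft}. Section~\ref{sec:disc} discusses the results and what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Asymptotic notation}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $W$ and, in Pareto models, on $\alpha$. Limits are taken as $t\to\infty$, and w.h.p.\ means with probability tending to one.

\subsubsection*{Convex and integral geometry}

Let $\lambda_j$ be $j$-dimensional volume, with $\lambda_0$ the counting measure. The projection of $x$ onto $L$ is $x|_L$, and the length of a segment $\sigma=[x,y]$ is $|\sigma|$. Two segments \emph{cross} if their projections meet. We fix a ball $B^d(z_0,2r_0)\subset W$.

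Let $A(u,v)$ be the area of the parallelogram spanned by $u|_L$ and $v|_L$. For a unit vector $e$ we have $\int_{S^{d-1}}|\langle u,e\rangle|\dd u=2\kappa_{d-1}$, and $\|u|_L\|=\frac14\int_{S^{d-1}\cap L}|\langle u,e\rangle|\dd e$. Therefore
\begin{equation}\label{eq:sphere}
\int_{S^{d-1}}A(v,u)\dd u=2\kappa_{d-1}\|v|_L\|,\qquad\int_{S^{d-1}}\|u|_L\|\dd u=\pi\kappa_{d-1}.
\end{equation}
For $u\in S^{d-1}$, $s\ge0$, $a\in[0,1]$ and $p\in L$, define
\begin{align*}
W_{u,s,a}&=\{x\colon x-asu\in W,\ x+(1-a)su\in W\},\\
F(p,u,s)&=\int_0^1\lambda_{d-2}\big(W_{u,s,a}\cap(p+L^\perp)\big)\dd a.
\end{align*}
By convexity, $W_{u,s,a}$ is a subset of $W$ that decreases in $s$. It contains every $x$ with $B^d(x,s)\subset W$. If $p$ is interior to $W|_L$, then $\partial W\cap(p+L^\perp)$ is $\lambda_{d-2}$-null, and so $F(p,u,s)\uparrow w(p)$ as $s\downarrow0$. The function in Theorem~\ref{thm:A} is
\begin{equation}\label{eq:Psi}
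\Psi(s_1,s_2)=\int_{S^{d-1}}\int_{S^{d-1}}A(u_1,u_2)\int_LF(p,u_1,s_1)F(p,u_2,s_2)\dd p\dd u_1\dd u_2.
\end{equation}
It is non-increasing in each variable and continuous at the origin. By \eqref{eq:sphere},
\begin{equation}\label{eq:Psi0}
\Psi(0,0)=2\pi\kappa_{d-1}^2I_W(L)\approx1.
\end{equation}
For a segment $\sigma=[x,y]\subset W$, put
\[
\chi_\sigma(s)=\frac12\int_{S^{d-1}}A(y-x,u)\int_0^1F\big((x+b(y-x))|_L,u,s\big)\dd b\dd u.
\]
This function is non-increasing, and it is continuous at $0$ if $\sigma$ lies in the interior of $W$. Also,
\begin{equation}\label{eq:chi}
\chi_\sigma(s)\le\chi_\sigma(0)=\kappa_{d-1}\int_{\sigma|_L}w\dd\lambda_1\lesssim|\sigma|.
\end{equation}
The next lemma is the classical Buffon needle computation, with the boundary of $W$ taken into account.

\begin{lemma}\label{lem:needle}
For every segment $\sigma=[x,y]\subset W$ and measurable $f\ge0$,
\[
\frac12\int_{W^2}f(\|v-v'\|)\,\ind([v,v']\text{ crosses }\sigma)\dd v\dd v'=\int_0^Df(s)s^d\chi_\sigma(s)\dd s.
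\]
\end{lemma}

\begin{proof}
Write $v'=v+su$, with Jacobian $s^{d-1}$, and fix $s>0$ and $u$. If $A(y-x,u)=0$, the points $v$ that give a crossing form a null set. Otherwise,
\[
(a,b,z)\longmapsto v=(x+b(y-x))|_L+z-asu
\]
is an affine bijection from $\R^2\times L^\perp$ to $\R^d$ with Jacobian $sA(y-x,u)$. The segments cross exactly when $a,b\in[0,1]$. In that case, $v,v'\in W$ exactly when $(x+b(y-x))|_L+z\in W_{u,s,a}$. Integration over $z$ and $a$ produces $F$.
\end{proof}

\subsubsection*{Random graph models}

The function $\varphi\ge0$ is symmetric in its first two arguments, and all marks are independent. Hence vertex-disjoint edges appear independently, given the positions. In the SRGG, $\varphi=W_{y,z}$ and all edges appear independently. In the max-kernel model, $\varphi=\max\{R_y,R_z\}$. A \emph{crossing} is an unordered pair of vertex-disjoint edges that cross. Almost surely, any four vertices carry at most one crossing.

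Since $g$ is the tail of $\varphi$, it is non-increasing, and rescaling gives
\begin{equation}\label{eq:mono}
\int_0^{s_0}g(s)s^k\dd s\ge(s_0/D)^{k+1}m_k\qquad(0<s_0\le D).
\end{equation}
With $\xi=\min\{\varphi,D\}$, we have $(k+1)m_k=\EE\xi^{k+1}$ and $sg(s)\le\EE\xi$ for $s\le D$. Lyapunov's inequality gives $\EE\xi\,\EE\xi^{d+1}\le\EE\xi^{d+2}$, and also $(\EE\xi^d)^2\le\EE\xi^{2d}\le D^{d-2}\EE\xi^{d+2}$ and $\EE\xi^d\le(\EE\xi^{d+1})^{d/(d+1)}$. Thus
\begin{equation}\label{eq:moments}
\sup_{s\le D}sg(s)\lesssim\ell_t,\qquad m_{d-1}^2\lesssim m_{d+1},\qquad m_{d-1}\lesssim m_d^{d/(d+1)}.
\end{equation}

\subsubsection*{Poisson processes and Poisson approximation}

Expected numbers of configurations are computed with the Mecke formula \cite[Theorem~4.4]{LP}. It says that the expected sum over ordered $k$-tuples of distinct points equals $t^k$ times the integral over $W^k$ of the expected summand, with the $k$ points added to the process.

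Given that there are $n$ vertices, we may label them so that they are i.i.d.\ uniform in $W$. Let $(I_i)$ be a finite family of indicators that is invariant under relabelling. Suppose that $I_i$ is determined by the positions and marks within a set $V_i$ of at most five labels. With $\lambda=\sum_i\EE I_i$,
\begin{equation}\label{eq:AGG}
\mathrm d_{\mathrm{TV}}\Big(\sum_iI_i,\Po(\lambda)\Big)\le\frac{25\lambda^2}n+b_2,\qquad b_2=\sum_{i\ne j,\ V_i\cap V_j\ne\emptyset}\EE I_iI_j.
\end{equation}
Indeed, \cite[Theorem~1]{AGG} gives the bound $b_1+b_2$ with $b_1=\sum_{V_i\cap V_j\ne\emptyset}\EE I_i\,\EE I_j$. By symmetry, the indicators that use a given label have total mean at most $5\lambda/n$.

\subsubsection*{Graph theory}

A graph is planar if and only if it contains no subdivision of $K_5$ or $K_{3,3}$. A graph with five disjoint connected vertex sets, any two of them joined by an edge, has a $K_5$ minor and is not planar. See \cite[Chapter~4]{Diestel} for both facts. A subdivision is \emph{proper} if at least one edge is subdivided.

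\section{The soft random geometric graph}\label{sec:soft}

\subsection{Crossings in the SRGG}

We begin with the consequences of Theorem~\ref{thm:A} for Pareto marks.

\begin{corollary}[Crossings in the Pareto SRGG]\label{cor:pareto}
If $\alpha<d+1$, then
\[
\EE X_t(L)=\frac{t^4r_t^{2\alpha}}8\int_0^D\!\!\int_0^D(s_1s_2)^{d-\alpha}\Psi(s_1,s_2)\dd s_1\dd s_2\ \big(1+\mathcal O(r_t^{d+1-\alpha})\big).
\]
If $\alpha\ge d+1$, then for large $t$,
\[
1-\frac{\EE X_t(L)}{M_t}\approx\begin{cases}
1/\ln(1/r_t),&\text{if }\alpha=d+1,\\
r_t^{\alpha-d-1},&\text{if }d+1<\alpha<d+2,\\
r_t\ln(1/r_t),&\text{if }\alpha=d+2,\\
r_t,&\text{if }\alpha>d+2.\end{cases}
\]
The same holds for the max-kernel model with Pareto vertex marks, with an additional factor $4$ in the first formula.
\end{corollary}

\begin{remark}
For $\alpha<d+1$, \cite[Theorem~4.1]{DN} gives only the order of magnitude. For $\alpha=d+1$ and $\alpha>d+1$, its relative error bounds are $\ln\ln(1/r_t)/\ln(1/r_t)$ and $r_t^{(\alpha-d-1)/(\alpha-d)}$. The errors above are of smaller order in every case, and replacing $m_d$ by its leading term does not enlarge their order.
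\end{remark}

\begin{proof}
For $\alpha<d+1$ we have $\int_0^D|g(s)-r_t^\alpha s^{-\alpha}|s^d\dd s\lesssim r_t^{d+1}$. Since $\Psi$ is bounded, Theorem~\ref{thm:A}\,i) gives the first formula. Next, $m_k$ has order $r_t^\alpha$, $r_t^\alpha\ln(1/r_t)$ or $r_t^{k+1}$ when $\alpha$ is smaller than, equal to or larger than $k+1$, respectively. This determines the order of $\ell_t$, and Theorem~\ref{thm:A}\,ii) applies.

The max-kernel model has connection function $2g-g^2\in[g,2g]$, so the orders of the $m_k$ are unchanged. For $\alpha<d+1$, the term $g^2$ contributes a relative error of order $r_t^{-\alpha}\int_0^Dg(s)^2s^d\dd s$, which tends to zero by dominated convergence. For this model, the first formula is therefore asserted with the factor $1+o(1)$ in place of $1+\mathcal O(r_t^{d+1-\alpha})$.
\end{proof}

In the rest of this subsection, the edge marks are arbitrary. We write
\[
\nu_t(\mathrm ds)=t^2g(s)s^d\dd s\ \text{ on }[0,D],\qquad\Lambda_t=t^2m_d,\qquad\mu_t=tm_{d-1}.
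\]
By Theorem~\ref{thm:A}, $\EE X_t(L)\approx\Lambda_t^2$. The expected degree of a given point is $\lesssim\mu_t$. By Lemma~\ref{lem:needle} and \eqref{eq:chi}, the expected number of edges that cross a given segment $\sigma$ is
\begin{equation}\label{eq:onesegment}
\int\chi_\sigma\dd\nu_t\lesssim|\sigma|\Lambda_t.
\end{equation}

\begin{theorem}[Variance]\label{thm:var}
For every SRGG and all $t>0$,
\[
\VV X_t(L)\approx\Lambda_t^2+\Lambda_t^3\ell_t+\Lambda_t^4/t.
\]
In particular, if $\EE X_t(L)\to\infty$, then $X_t(L)/\EE X_t(L)\to1$ in $L^2$.
\end{theorem}

\begin{proof}
As in \cite[Section~6.2]{DN}, the Mecke formula shows that the variance is the expected number of ordered pairs of crossings with a common vertex. Pairs on the same four vertices contribute $\EE X_t(L)\approx\Lambda_t^2$.

\paragraph{The upper bound.}
For any other pair, call the vertices of the first crossing old. The pair has type $(i,j)$, $i\ge j$, if the two edges of the second crossing have $i$ and $j$ old endpoints. We fix the old vertices and integrate out the new ones.

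In types $(1,1)$ and $(2,1)$ we drop the second crossing condition, and obtain factors $\lesssim\mu_t^2$ and $\lesssim\mu_t$. Both are $\lesssim1+\Lambda_t\ell_t$ by \eqref{eq:moments}. In type $(1,0)$, \eqref{eq:onesegment} gives a factor
\[
\lesssim t\int_0^Dg(s)s^{d-1}\cdot s\Lambda_t\dd s=\Lambda_t^2/t.
\]
In type $(2,0)$, let $\sigma$ be the edge of the second crossing that joins old vertices. If $\sigma$ is not an edge of the first crossing, the factor is $\lesssim g(|\sigma|)|\sigma|\Lambda_t\lesssim\Lambda_t\ell_t$. Each of the factors so far is multiplied by $\EE X_t(L)\approx\Lambda_t^2$. Finally, the pairs of type $(2,0)$ in which $\sigma$ belongs to both crossings contribute exactly
\begin{equation}\label{eq:shared}
\frac{t^2}2\int_{W^2}g(\|x-y\|)\Big(\int\chi_{[x,y]}\dd\nu_t\Big)^2\dd x\dd y,
\end{equation}
which is $\lesssim t^2m_{d+1}\Lambda_t^2=\Lambda_t^3\ell_t$.

\paragraph{The lower bound.}
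For $s\le r_0$ we have $W_{u,s,a}\supset B^d(z_0,r_0)$. Hence $\chi_{[x,y]}(s)\gtrsim\|(y-x)|_L\|$ for $x,y\in B^d(z_0,r_0/2)$ and $s\le r_0$. Restrict \eqref{eq:shared} to $\|x-z_0\|,\|y-x\|\le r_0/4$. Then \eqref{eq:sphere} and \eqref{eq:mono} show that it is $\gtrsim\Lambda_t^3\ell_t$.

Let $f(x)$ be the expected number of crossings that use an added vertex $x$, so that $t\int_Wf=4\EE X_t(L)$. Pairs with exactly one common vertex contribute
\[
t\int_Wf^2\ge16(\EE X_t(L))^2/t\approx\Lambda_t^4/t.
\]
The last assertion of the theorem follows since $\ell_t\le D$.
\end{proof}

Now suppose that $\EE X_t(L)$, and hence $\Lambda_t$, is bounded. By monotonicity,
\begin{equation}\label{eq:dom}
t^2g(s)\le(d+1)\Lambda_ts^{-d-1}\qquad(0<s\le D).
\end{equation}
By Helly's theorem and Fatou's lemma, every sequence $t\to\infty$ has a subsequence along which
\begin{equation}\label{eq:conv}
t^2g\to h\ \text{ a.e.\ on }(0,D),\qquad\Lambda_t\to\nu_0+\int_0^Dh(s)s^d\dd s<\infty,
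\end{equation}
for a non-increasing function $h\ge0$ and a number $\nu_0\ge0$. The following theorem therefore describes all limit laws with bounded mean.

\begin{theorem}[Limit laws]\label{thm:law}
Let an SRGG satisfy \eqref{eq:conv}. Let $\Pi$ be the Poisson process of segments $[x,y]$ whose endpoint pairs have intensity $\frac12h(\|x-y\|)$ on $W^2$. Let $N$ be the number of unordered crossing pairs in $\Pi$, and put
\[
\Xi=\frac\pi4\kappa_{d-1}^2I_W(L)\,\nu_0^2+\nu_0\kappa_{d-1}\sum_{\sigma\in\Pi}\int_{\sigma|_L}w\dd\lambda_1.
\]
Then $X_t(L)$ converges in distribution to $N+N'$, where $N'$ is $\Po(\Xi)$ conditionally on $\Pi$. The limit is Poisson if and only if $h=0$ a.e.
\end{theorem}

\begin{remark}
For Pareto marks with $\alpha\ge d+1$ we have $h=0$, which is the Poisson limit of \cite{DN}. If $\alpha<d+1$ and $t^2r_t^\alpha\to c>0$, then $h(s)=cs^{-\alpha}$ and $\nu_0=0$, so the limit is $N$.
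\end{remark}

\begin{proof}
Here constants may also depend on $\sup_t\Lambda_t$. By \eqref{eq:moments}, $\mu_t\lesssim t^{1-2d/(d+1)}\to0$. By Lemma~\ref{lem:needle} and \eqref{eq:chi}, both $N$ and $\Xi$ have finite mean.

Fix $\delta\in(0,D)$. Call a segment long if its length exceeds $\delta$, and short otherwise. Let $\Pi_\delta$ be the set of long segments in $\Pi$, and $N_\delta$ its number of crossing pairs. We call a quantity \emph{negligible} if it tends to zero in probability when first $t\to\infty$ and then $\delta\to0$.

\paragraph{Long edges.}
By \eqref{eq:dom}, there is $Q=Q(\delta)>0$ with $t^2g\le Q$ on $[\delta,D]$. Generate the long edges in two steps. First, declare each pair of labels a candidate with probability $Q/t^2$, independently of everything else. Then keep a candidate at distance $s$ with probability $Q^{-1}t^2g(s)\ind(s>\delta)$.

The number of candidates converges in distribution to $\Po(Q/2)$. The expected number of intersecting pairs of candidates is $\mathcal O(Q^2/t)$. The expected number of short edges at endpoints of candidates is $\mathcal O(Q\mu_t)$. So w.h.p.\ neither occurs. Disjoint candidates have independent uniform endpoints, and the retention probabilities converge a.e.\ to $Q^{-1}h(s)\ind(s>\delta)$. We can thus couple the long edges with $\Pi_\delta$ so that they agree w.h.p.

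This coupling does not involve the positions of the $n$ vertices outside all candidates, nor the short edges among them. Let $S$ count the crossings between two of these short edges, together with the pairs formed by one of them and a segment of $\Pi_\delta$ that it crosses. Then w.h.p.\ $X_t(L)=N_\delta+S$ and $|n-t|\le t^{2/3}$.

\paragraph{Short edges.}
Condition on $\Pi$ and on such a value of $n$. By Lemma~\ref{lem:needle} and Theorem~\ref{thm:A}\,i), applied to $g\ind_{[0,\delta]}$, the conditional mean of $S$ is
\[
\Xi_{t,\delta}=\frac{(n)_4}{8t^4}\int_{[0,\delta]^2}\Psi\dd\nu_t^{\otimes2}+\frac{(n)_2}{t^2}\sum_{\sigma\in\Pi_\delta}\int_{[0,\delta]}\chi_\sigma\dd\nu_t,
\]
where $(n)_j$ is the falling factorial. By dominated convergence on $[\delta,D]$, we have $\nu_t([0,\delta])\to\nu_0+\int_0^\delta h(s)s^d\dd s$. On the domains of integration, $\Psi(\delta,\delta)\le\Psi\le\Psi(0,0)$ and $\chi_\sigma(\delta)\le\chi_\sigma\le\chi_\sigma(0)$. Monotone convergence, \eqref{eq:Psi0} and \eqref{eq:chi} now show that $\Xi_{t,\delta}-\Xi$ is negligible.

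Apply \eqref{eq:AGG} to $S$. Three kinds of pairs contribute to $b_2$.
\begin{itemize}
\item At least one indicator, say the second, is a crossing of two short edges. In the types $(1,1)$, $(2,1)$, $(1,0)$ and $(2,0)$ of the previous proof, the new vertices give factors $\lesssim\mu_t^2$, $\mu_t$, $\mu_t$ and $\delta$. The total is $\lesssim\Xi_{t,\delta}(\mu_t+\delta)$.
\item Both indicators involve $\Pi_\delta$, and their short edges share exactly one vertex. The total is $\lesssim\Xi_{t,\delta}\,\mu_t\,\#\Pi_\delta$.
\item One short edge $\sigma$ crosses two segments of $\Pi_\delta$. The number of segments of $\Pi$ that cross a given $\sigma$ is Poisson with mean $\lesssim|\sigma|$. Using $n\le2t$ and averaging over $\Pi$, we bound the expected contribution by a constant times $t^2\int_0^\delta g(s)s^{d+1}\dd s\lesssim\delta$.
\end{itemize}
Thus the conditional total variation distance between $S$ and $\Po(\Xi)$ is negligible. Since $\PP(N_\delta\ne N)\to0$ as $\delta\to0$, the convergence follows.

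\paragraph{The Poisson case.}
If $h=0$ a.e., then $N=0$ and $\Xi$ is constant. In general, conditioning on $\Pi$ and using the Mecke formula gives
\begin{align*}
\VV(N+N')-\EE(N+N')&=\VV(N+\Xi)-\EE N\\
&=\frac12\int_{W^2}h(\|x-y\|)\Big(\nu_0\chi_{[x,y]}(0)+\int_0^D\chi_{[x,y]}(s)h(s)s^d\dd s\Big)^2\dd x\dd y.
\end{align*}
If $h$ is not a.e.\ zero, it is positive near $0$. The integral is then positive, so the limit is not Poisson.
\end{proof}

\subsection{Copies of $K_5$ in the SRGG}

We return to Pareto marks. The order of clique counts and their Poisson approximation are treated in \cite[Theorem~4.4]{DN}. We need the exact constant for $K_5$, and include a short direct proof. Put $f_\beta(x)=\min\{1,\|x\|^{-\beta}\}$ and, with $y_1=\mathbf 0$,
\begin{equation}\label{eq:gamma}
\gamma_\beta=\frac1{120}\int_{(\R^d)^4}\prod_{1\le i<j\le5}f_\beta(y_i-y_j)\dd y_2\cdots\dd y_5.
\end{equation}

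\begin{lemma}\label{lem:K5}
We have $\gamma_\beta<\infty$ for $\beta>\frac25d$. If $tr_t^\alpha$ is bounded, then the probability that $\G_t$ contains no $K_5$ is $1-o(1)$ for $\alpha<\frac45d$, and $\exp(-\gamma_\alpha t^5r_t^{4d})+o(1)$ for $\alpha=\frac45d$.
\end{lemma}

\begin{proof}
Each edge of $K_5$ lies in a fraction $\frac25$ of its spanning trees. The integrand in \eqref{eq:gamma} is therefore the geometric mean, over these trees $\tau$, of $\prod_{ij\in\tau}f_\beta(y_i-y_j)^{5/2}$. H\"older's inequality gives $120\gamma_\beta\le(\int f_\beta^{5/2})^4$, which is finite for $\beta>\frac25d$.

If $\alpha<\frac45d$, choose $\beta$ with $\max\{\alpha,\frac25d\}<\beta<\frac45d$. For $\|x\|\le D$ we have $g(\|x\|)\le f_\beta(x/r')$ with $r'=\mathcal O(t^{-1/\beta})$. The expected number of copies of $K_5$ is then at most $\gamma_\beta t^5(r')^{4d}\to0$.

If $\alpha=\frac45d$, then $r_t^d=\mathcal O(t^{-5/4})$. Condition on the number $n$ of vertices, with $|n-t|\le t^{2/3}$. After rescaling by $r_t$, dominated convergence shows that the expected number of copies is $(\gamma_\alpha+o(1))t^5r_t^{4d}$.

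Two distinct intersecting copies span $v\in\{6,\dots,9\}$ vertices, and the analogue of \eqref{eq:gamma} for their union is finite. Indeed, if they share one vertex, the integral factorises. Otherwise each new vertex of the second copy is joined to two shared vertices, and can be integrated out using $\int f_\alpha(x-y)f_\alpha(x-y')\dd x\le\int f_\alpha^2<\infty$. Hence $b_2=\mathcal O(\sum_{v=6}^9t^vr_t^{d(v-1)})=\mathcal O(t^{-1/4})$, and \eqref{eq:AGG} completes the proof.
\end{proof}

\subsection{Planarity of the SRGG}

This subsection proves Theorem~\ref{thm:B}. Let $0<\alpha\le\frac45d$ and $t>2$.

\subsubsection*{Kernel estimates}

The operator $\opT$ is bounded by Young's inequality. The kernel of $tr_t^\alpha\opT$ dominates $tg(\|x-y\|)$, and the two agree unless $\|x-y\|<r_t$. Hence
\begin{equation}\label{eq:rho}
0\le tr_t^\alpha\|\opT\|-\rho_t\le tr_t^\alpha\int_{\|x\|\le r_t}\|x\|^{-\alpha}\dd x\lesssim tr_t^d.
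\end{equation}
This proves $\rho_t\sim tr_t^\alpha\|\opT\|$.

Decreasing $r_t$ removes edges, and decreases $\rho_t$ continuously to zero. When $\rho_t>2$ we only need lower bounds on the probability of non-planarity, so we may assume $\rho_t\le2$. Testing the operator on the constant function gives $tg(D)\le2$, and thus $tr_t^\alpha\le2D^\alpha$.

For $\theta\in(0,1]$, let $\G_t^\theta$ be obtained by keeping each edge of $\G_t$ independently with probability $\theta$. Put $k(x,y)=\theta tg(\|x-y\|)$. Let $\opK$ be the operator on $L^2(W)$ with this kernel, and let $k_n$ be the kernel of $\opK^n$. In the three claims below we assume
\[
\|\opK\|=\theta\rho_t=1-\eps\quad\text{with }\eps>0.
\]
Constants do not depend on $t$, $\theta$, $\eps$ or $n$.

\begin{claim}\label{cl:kernel}
Uniformly in $x,y\in W$:
\begin{enumerate}[label=\alph*)]
\item $k_n(x,y)\lesssim t$ and $\|k_n(x,\cdot)\|_1\lesssim1$ for $1\le n\le5$;
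\item $k_n(x,y)\lesssim t^{3/5}$ and $\|k_n(x,\cdot)\|_{9/4}\lesssim1$ for $3\le n\le5$;
\item $k_n(x,y)\lesssim(1-\eps)^{n-6}$ for $n\ge6$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $q(x)=tg(\|x\|)\ind(\|x\|\le D)$. Then $k_n(x,y)\le q^{*n}(x-y)$. We have $q\le t$ and $q(x)\lesssim\|x\|^{-\alpha}$, so $\|q\|_p\lesssim1$ for each fixed $p\in[1,\frac54)$. This gives a). By Young's inequality,
\[
\|q^{*3}\|_{9/4}\le\|q\|_{27/22}^3\lesssim1,\qquad
\|q^{*3}\|_\infty\le\|q\|_{3/2}^3\le\Big(t^{3/10}\int q^{6/5}\Big)^2\lesssim t^{3/5}.
\]
Each further convolution costs a factor $\|q\|_1$, which gives b). For c), write
\[
k_n(x,y)=\langle k_3(x,\cdot),\opK^{n-6}k_3(y,\cdot)\rangle
\]
and use $\|k_3(x,\cdot)\|_2\le\|k_3(x,\cdot)\|_{9/4}\lesssim1$.
\end{proof}

\subsubsection*{Proof of i) (below the window)}

Following \cite{DN}, we exclude Kuratowski subgraphs by excluding pairs of vertices joined by three paths. Claim~\ref{cl:kernel} lets us sum over the path lengths all the way up to the window.

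\begin{claim}\label{cl:theta}
The probability that $\G_t^\theta$ contains a subdivision of $K_{3,3}$ or a proper subdivision of $K_5$ is $\lesssim t^{-1/9}+(t\eps^3)^{-1}$.
\end{claim}

\begin{proof}
Each such subdivision contains two vertices joined by three internally disjoint paths, of lengths $n_1\ge1$ and $n_2,n_3\ge3$. For $K_{3,3}$, take a $6$-cycle and a chord between opposite vertices. For $K_5$ with the edge $v_1v_2$ subdivided, take the routes $v_1v_3$, $v_1v_2v_3$ and $v_1v_5v_4v_3$.

The union of the three paths has one more edge than it has vertices. By the Mecke formula, the expected number of these subgraphs is at most
\[
\frac1t\int_{W^2}\Big(\sum_{n\ge1}k_n\Big)\Big(\sum_{n\ge3}k_n\Big)^2\lesssim\frac1t\int_{W^2}(U+\eps^{-1})(V+\eps^{-1})^2,
\]
where $U=k_1+\dots+k_5$ and $V=k_3+k_4+k_5$. With norms taken on $W^2$, Claim~\ref{cl:kernel} gives $\|U\|_1\lesssim1$, $\|U\|_\infty\lesssim t$ and $\|V\|_{9/4}\lesssim1$. By H\"older's inequality, $\int UV^2\le\|U\|_9\|V\|_{9/4}^2\lesssim t^{8/9}$. All other terms of the integral are $\lesssim\eps^{-3}$.
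\end{proof}

If $\omega_t\to-\infty$, take $\theta=1$, so that $t\eps^3=|\omega_t|^3\to\infty$. By Claim~\ref{cl:theta}, w.h.p.\ $\G_t$ is planar unless it contains $K_5$. Lemma~\ref{lem:K5} now gives i).

\subsubsection*{Proof of ii) and iii) (inside and above the window)}

We find five large components in a slightly subcritical graph, and then join them with the edges that were removed. The comparison of path counts with a branching process is in the spirit of \cite{JR}. The second moment bound for vertices in large components is a standard percolation argument; see \cite{BCHSS}.

\begin{claim}\label{cl:five}
There are constants $b,C_0>0$ such that the following holds for $\eps\le\frac12$. With probability at least $1-C_0/(t\eps^3)$, the graph $\G_t^\theta$ has five components with at least $b\eps^{-2}$ vertices each.
\end{claim}

\begin{proof}
By increasing $C_0$, we may assume that $t\eps^3$ exceeds any given constant.

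Add a uniform point of $W$ to the graph as a root, and let $\mathcal C$ be its component. Explore $\mathcal C$ by revealing the undiscovered neighbours of one vertex at a time. After $x_1,\dots,x_j$ have been examined, the undiscovered points form a Poisson process of intensity $t\prod_{i\le j}(1-k(x_i,\cdot)/t)\le t$. None of their edges to unexamined vertices has been revealed. This has two consequences.
\begin{enumerate}[label=(E\arabic*)]
\item We can couple so that $|\mathcal C|\le Y$. Here $Y$ is the total size of the branching process, started from a uniform point, in which the children of $x$ form a Poisson process of intensity $k(x,\cdot)$.
\item Given $\mathcal C$, the rest of the graph is distributed as a subgraph of an independent copy of $\G_t^\theta$.
\end{enumerate}

\paragraph{The branching process.}
Let $f_j(x)$ be the $j$-th moment of $Y$ when the root is $x$, and let $\opR=\sum_{n\ge0}\opK^n$. By Claim~\ref{cl:kernel}, $f_1=\opR1\lesssim\eps^{-1}$. So $\opR$ has norm $\lesssim\eps^{-1}$ on bounded functions.

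Given the root, $Y-1$ is compound Poisson with $j$-th cumulant $\opK f_j$. Hence
\[
f_2=f_1^2+\opK f_2,\qquad f_3\le3f_1f_2+\opK f_3.
\]
Apply these recursions to the process stopped after finitely many generations, and pass to the limit. This shows that the moments are finite, with $f_2=\opR(f_1^2)\lesssim\eps^{-3}$ and $f_3\le3\opR(f_1f_2)\lesssim\eps^{-5}$.

The operator $\opK$ is compact and self-adjoint, with a non-negative kernel. It therefore has an eigenfunction $\psi\ge0$ with $\|\psi\|_2=1$ and eigenvalue $1-\eps$. By Claim~\ref{cl:kernel}\,b), $\psi=(1-\eps)^{-3}\opK^3\psi\lesssim1$, so $\int\psi\gtrsim\int\psi^2=1$. As $\opR=(\mathrm{Id}-\opK)^{-1}$ is positive definite, $\int f_1=\langle1,\opR1\rangle\ge\eps^{-1}\langle1,\psi\rangle^2\gtrsim\eps^{-1}$. Consequently,
\[
\EE Y^2=\langle1,\opR(f_1^2)\rangle=\int_Wf_1^3\gtrsim\eps^{-3}.
\]
Since $\EE[Y^2\ind(Y<2b\eps^{-2})]\le2b\eps^{-2}\EE Y\lesssim b\eps^{-3}$, we can fix $b>0$ so that this expectation is at most $\frac12\EE Y^2$. H\"older's inequality then gives
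\begin{equation}\label{eq:tail}
\PP(Y\ge2b\eps^{-2})\ge\frac{(\frac12\EE Y^2)^3}{(\EE Y^3)^2}\gtrsim\eps.
\end{equation}

\paragraph{Comparison with the component.}
By the Mecke formula, $\EE Y=\sum_{n\ge0}\langle1,\opK^n1\rangle$ is also the expected number of paths in the graph that start at the root, including the trivial path.

An \emph{ear} of such a path $P$ is a path between two distinct vertices of $P$ that shares no edge and no other vertex with $P$. If another path has the same endpoints as $P$, it contains an ear of $P$. So paths without ears end at different vertices, and $\EE Y-\EE|\mathcal C|$ is at most the expected number of pairs consisting of a path and one of its ears.

Let the ear have length $j$ and endpoints $x,y$, at distance $i$ along $P$. Then $i,j\ge1$ and $i+j\ge3$. Summing over the parts of $P$ before $x$ and after $y$ gives the factors $f_1(x)$ and $f_1(y)$. The configuration has one more edge than it has non-root vertices. Therefore
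\begin{align*}
\EE Y-\EE|\mathcal C|&\le\frac1t\sum_{\substack{i,j\ge1\\ i+j\ge3}}\int_{W^2}f_1(x)k_i(x,y)k_j(x,y)f_1(y)\dd x\dd y\\
&\lesssim\frac1{t\eps^2}\sum_{n\ge3}n\int_Wk_n(x,x)\dd x\lesssim\frac{t^{3/5}+\eps^{-2}}{t\eps^2}.
\end{align*}
In the coupling (E1), Markov's inequality yields
\[
\PP(Y-|\mathcal C|\ge b\eps^{-2})\lesssim t^{-2/5}+\frac1{t\eps^2}\le\eps\big((t\eps^3)^{-1/3}+(t\eps^3)^{-1}\big).
\]
As $t\eps^3$ is large, this and \eqref{eq:tail} imply $\PP(|\mathcal C|\ge b\eps^{-2})\gtrsim\eps$.

\paragraph{The number of large components.}
Call a component large if it has at least $b\eps^{-2}$ vertices. Let $Z$ be the number of vertices of $\G_t^\theta$ in large components, and let $S$ be the sum of the squared sizes of all components. By the Mecke formula,
\[
\EE Z=t\,\PP(|\mathcal C|\ge b\eps^{-2})\gtrsim t\eps,\qquad\EE S=t\,\EE|\mathcal C|\lesssim t/\eps.
\]
In $Z^2$, pairs of vertices in the same component contribute at most $S$. Adding vertices or edges cannot decrease $Z$. So by the Mecke formula and (E2), pairs in different components contribute at most $(\EE Z)^2$ in expectation. Thus $\VV Z\le\EE S$.

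If there are at most four large components, then $S\ge Z^2/4$. The probability of this event is at most
\[
\PP\big(Z<\tfrac12\EE Z\big)+\PP\big(S\ge\tfrac1{16}(\EE Z)^2\big)\le\frac{20\,\EE S}{(\EE Z)^2}\lesssim\frac1{t\eps^3}.\qedhere
\]
\end{proof}

It remains to sprinkle. Creating a minor by adding random edges between connected pieces is a familiar device; see for instance \cite{DKK}. Choose $\zeta$ with $\max\{0,-\omega_t\}<\zeta\le\frac12t^{1/3}$, and set $\eps=\zeta t^{-1/3}$ and $\theta=(1-\eps)/\rho_t$. Then
\[
\rho_t>\tfrac12\qquad\text{and}\qquad1-\theta\ge\tfrac12(\omega_t+\zeta)t^{-1/3}>0.
\]
By \eqref{eq:rho}, $tr_t^\alpha\gtrsim1$, so $g\gtrsim1/t$ on $[0,D]$. Given $\G_t^\theta$, its non-adjacent pairs are edges of $\G_t$ independently, each with probability
\[
\frac{(1-\theta)g}{1-\theta g}\gtrsim(\omega_t+\zeta)t^{-4/3}.
\]
Between two large components there are at least $b^2\zeta^{-4}t^{4/3}$ such pairs. If five components are pairwise joined, then $\G_t$ has a $K_5$ minor. By Claim~\ref{cl:five}, there is a constant $c>0$ such that
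\begin{equation}\label{eq:sprinkle}
\PP(\G_t\text{ not planar})\ge\big(1-C_0\zeta^{-3}\big)\big(1-e^{-c(\omega_t+\zeta)\zeta^{-4}}\big)^{10}.
\end{equation}
If $\omega_t\to\infty$, take $\zeta=\omega_t^{1/5}$. This is admissible for large $t$ because $\omega_t\le t^{1/3}$. The right-hand side tends to one, which proves ii).

If $\omega_t\ge-B$ along a sequence, for some $B\ge0$, take a constant $\zeta\ge B+1$ with $\zeta^3\ge2C_0$. Then \eqref{eq:sprinkle} is bounded away from zero along this sequence. On the other hand, let $\alpha<\frac45d$ and $\omega_t\le-\omega^*$. Claim~\ref{cl:theta} and Lemma~\ref{lem:K5} give $\PP(\G_t\text{ not planar})\le C(\omega^*)^{-3}+o(1)$, which is eventually below $\frac12$ if $\omega^*$ is large. This proves iii) and completes the proof of Theorem~\ref{thm:B}.\qed

\section{The number of crossings in general marked models}\label{sec:general}

We now prove Theorem~\ref{thm:A}. Let $\mathbf n(x)$ be the outer unit normal of $W$, which exists for almost every $x\in\partial W$. The constant in part iii) is
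\begin{equation}\label{eq:J}
J_W(L)=\int_{\partial W}w(x|_L)\int_{S^{d-1}}\|u|_L\|\,|\langle u,\mathbf n(x)\rangle|\dd u\,\lambda_{d-1}(\mathrm dx).
\end{equation}
Throughout, $S_1$ and $S_2$ are independent random variables with density $g(s)s^d/m_d$ on $[0,D]$. Thus $\EE S_1=\ell_t$.

\begin{remark}
The constant in \cite{DN} is $c_d=2\pi\kappa_{d-2}^2\mathbf B(\frac32,\frac d2)^2$. It satisfies $c_d(d+1)^2=2\pi\kappa_{d-1}^2$, so the leading terms agree. The condition of \cite{DN} says that $\PP(S_1>R_t)\to0$ for some $R_t\to0$. Since $S_1$ is bounded, this is equivalent to $\ell_t\to0$, so by part ii) the condition is necessary. Also, $\ell_t\le R_t+D\,\PP(S_1>R_t)$. Hence our error is never of larger order than the one in \cite{DN}, whichever $R_t$ is used.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textbf{The exact formula.} As in \cite{DN}, we start from the Mecke formula and the independence of disjoint edges. Together with Lemma~\ref{lem:needle}, they give
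\begin{align*}
\EE X_t(L)&=\frac{t^4}8\int_{W^4}g(\|v_1-v_2\|)g(\|v_3-v_4\|)\ind([v_1,v_2]\text{ crosses }[v_3,v_4])\dd v_1\cdots\dd v_4\\
&=\frac{t^4}4\int_{W^2}g(\|v_1-v_2\|)\int_0^Dg(s_2)s_2^d\,\chi_{[v_1,v_2]}(s_2)\dd s_2\dd v_1\dd v_2.
\end{align*}
Insert the definition of $\chi$ and write $v_2=v_1+s_1u_1$. The Jacobian is $s_1^{d-1}$, and $A(v_2-v_1,u_2)=s_1A(u_1,u_2)$. For fixed $b$, substitute $x=v_1+bs_1u_1$. The condition $v_1,v_2\in W$ becomes $x\in W_{u_1,s_1,b}$. By Fubini's theorem,
\[
\int_0^1\int_{W_{u_1,s_1,b}}F(x|_L,u_2,s_2)\dd x\dd b=\int_LF(p,u_1,s_1)F(p,u_2,s_2)\dd p.
\]
This proves i). By \eqref{eq:Psi0}, the formula can be written as
\begin{equation}\label{eq:ratio}
\frac{\EE X_t(L)}{M_t}=\frac{\EE\Psi(S_1,S_2)}{\Psi(0,0)}.
\end{equation}

\paragraph{The order of the error.}
Put $\Delta(p,u,s)=w(p)-F(p,u,s)$, which lies in $[0,w(p)]$. Define
\begin{align*}
H(u,s)&=\int_Lw(p)\Delta(p,u,s)\dd p=\int_0^1\int_{W\setminus W_{u,s,a}}w(x|_L)\dd x\dd a,\\
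\bar H(s)&=2\kappa_{d-1}\int_{S^{d-1}}\|u|_L\|H(u,s)\dd u.
\end{align*}
Write $F_i$ and $\Delta_i$ for the values at $(p,u_i,s_i)$. Then
\begin{equation}\label{eq:expand}
w^2-F_1F_2=w\Delta_1+w\Delta_2-\Delta_1\Delta_2,\qquad0\le\Delta_1\Delta_2\le\tfrac12(w\Delta_1+w\Delta_2).
\end{equation}
With \eqref{eq:sphere}, this gives $\Psi(0,0)-\Psi(s_1,s_2)\approx\bar H(s_1)+\bar H(s_2)$.

Consider a chord of $W$ in direction $u$, of length $l$. If $l<s$, the whole chord lies in $W\setminus W_{u,s,a}$. Otherwise this set meets the chord in its two end pieces, of lengths $as$ and $(1-a)s$. In both cases the total length is $\min\{s,l\}$. Integrating over $u^\perp$ and using $w\lesssim1$, we obtain
\begin{equation}\label{eq:Delta}
\int_L\Delta(p,u,s)\dd p\lesssim s,\qquad H(u,s)\lesssim s.
\end{equation}
For a lower bound, keep only the chords that meet $B^d(z_0,r_0/2)$. They have $l\ge r_0$, so $\min\{s,l\}\ge sr_0/D$ for $s\le D$. If $d=2$, then $w=1$ on $W$, and $H(u,s)\gtrsim s$ for all $u$. If $d\ge3$, restrict to directions with $\|u|_L\|\le r_0/(2D)$. The integral of $\|u|_L\|$ over these directions is positive and independent of $L$. The chords then project into the disc of radius $r_0$ about $z_0|_L$, on which $w\ge\kappa_{d-2}r_0^{d-2}$. So again $H(u,s)\gtrsim s$. In all dimensions, therefore, $\bar H(s)\approx s$ and
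\[
\Psi(0,0)-\Psi(s_1,s_2)\approx s_1+s_2\qquad\text{on }[0,D]^2.
\]
By \eqref{eq:ratio}, $1-\EE X_t(L)/M_t\approx\ell_t$. Moreover, $\Psi\ge\frac12\Psi(0,0)$ on $[0,s_0]^2$ for some $s_0\in(0,D]$ depending only on $W$. Hence \eqref{eq:mono} gives $\EE X_t(L)\ge\frac12(s_0/D)^{2d+2}M_t$. This proves ii).

\paragraph{The second term.}
Assume the conditions of iii). For a compact set $E$, the function $p\mapsto\lambda_{d-2}(E\cap(p+L^\perp))$ is upper semicontinuous, by Fatou's lemma. By Brunn's theorem, $w^{1/(d-2)}$ is concave on $W|_L$, so $w$ is continuous in the interior. Since $w$ is upper semicontinuous and vanishes on the boundary, it is continuous everywhere.

Let $E_s$ be the compact set of points of $W$ within distance $s$ of $\partial W$. Then
\[
\Delta(p,u,s)\le\lambda_{d-2}\big(E_s\cap(p+L^\perp)\big).
\]
As $s\downarrow0$, the right-hand side decreases to $\lambda_{d-2}(\partial W\cap(p+L^\perp))$, which is zero for every $p\in W|_L$. By Dini's theorem for upper semicontinuous functions, the convergence is uniform. Together with \eqref{eq:Delta}, this shows that $\int_L\Delta_1\Delta_2=o(s_1+s_2)$ as $s_1+s_2\to0$, uniformly in $u_1,u_2$.

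The two end pieces of a chord each have mean length $s/2$ when averaged over $a$. By the continuity of $w$ and dominated convergence,
\[
\frac{H(u,s)}s\longrightarrow\frac12\int_{\partial W}w(x|_L)\,|\langle u,\mathbf n(x)\rangle|\,\lambda_{d-1}(\mathrm dx)\qquad(s\to0),
\]
where $|\langle u,\mathbf n(x)\rangle|$ is the Jacobian of the projection of $\partial W$ onto $u^\perp$. By \eqref{eq:Delta}, we may integrate over $u$ to get $\bar H(s)/s\to\kappa_{d-1}J_W(L)$. Hence \eqref{eq:expand} yields
\[
\Psi(s_1,s_2)=\Psi(0,0)-\kappa_{d-1}J_W(L)(s_1+s_2)+o(s_1+s_2).
\]
For each $\delta>0$ there is $C_\delta$ such that the remainder is at most $\delta(s_1+s_2)+C_\delta(s_1^2+s_2^2)$ in absolute value on all of $[0,D]^2$. Since $\EE S_1^2=\ell_t\,m_{d+2}/m_{d+1}=o(\ell_t)$, its expectation at $(S_1,S_2)$ is $o(\ell_t)$. Now iii) follows from \eqref{eq:ratio} and \eqref{eq:Psi0}.
\end{proof}

\section{Discussion}\label{sec:disc}

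When short edges dominate, the leading term of the mean number of crossings depends on $W$ only through $I_W(L)$. When long edges matter, it depends on the whole function $\Psi$. Planarity behaves similarly: the constant $\gamma_\alpha$ for local obstructions does not depend on $W$, while the threshold $1/\|\opT\|$ does. At $\alpha=\frac45d$ both are visible. If $tr_t^\alpha\to c$, the limiting probability of planarity is $e^{-\gamma_\alpha c^5}$ for $c<1/\|\opT\|$, and it jumps to zero for larger $c$.

The window in Theorem~\ref{thm:B} has to be centred using $\rho_t$ rather than $tr_t^\alpha\|\opT\|$. To see this, let $tr_t^\alpha=1/\|\opT\|$ and $\theta=1$, so that $\rho_t\to1$. As in Claim~\ref{cl:five}, the eigenfunction satisfies $\int\psi\gtrsim1$. Since $k\gtrsim1$, it follows that $\psi\gtrsim1$. The kernel of $tr_t^\alpha\opT-\opK$ is non-negative, and is $\gtrsim t$ for $\|x-y\|\le r_t/2$. Therefore
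\[
1-\rho_t\ge\langle\psi,(tr_t^\alpha\opT-\opK)\psi\rangle\gtrsim tr_t^d\approx t^{1-d/\alpha}.
\]
For $\frac34d<\alpha<\frac45d$ this gives $\omega_t\to-\infty$. In that range, the graph is planar w.h.p.\ even exactly at $tr_t^\alpha=1/\|\opT\|$.

We have not determined the limiting probability of planarity when $\omega_t$ converges to a finite value. It is natural to conjecture that, for $\alpha<\frac45d$, it is a rescaling of the Erd\H os--R\'enyi limit found in \cite{NRR}. Also, Theorems~\ref{thm:var} and~\ref{thm:law} use the independence of adjacent edges, so they do not cover models with vertex marks.

\end{document}
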